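\documentclass[oneside,english]{amsart}
\usepackage{amsthm,amssymb}
\usepackage{babel}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}

\begin{document}

\title{Unbounded Commutants in the Class $C_{0}$ without Jordan Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of Bercovici's two theorems on closed, densely
defined linear transformations $X$ commuting with an operator $T$ of
class $C_{0}$. Cramer's rule yields $X=v(T)^{-1}A$ with $A\in\{T\}'$
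when $T$ has finite multiplicity. Rank one multipliers yield
$X=v(T)^{-1}u(T)$, in any multiplicity, when $X$ commutes with all of
$\{T\}'$. The proofs use only the shift model of $T$ and classical
facts about Hardy spaces.
\end{abstract}
\maketitle

\section{Introduction}

An unbounded linear transformation commuting with a contraction $T$
can sometimes be written as a fraction whose denominator is a function
of $T$. Sarason \cite{sar} proved this when $T$ is the compression of
the shift to $H^{2}\ominus mH^{2}$, with $m$ inner: each closed,
densely defined $X$ commuting with $T$ equals $v(T)^{-1}u(T)$ for
suitable $u,v\in H^{\infty}$. Martin \cite{martin} obtained the same
formula for $T$ of class $C_{0}(N)$, provided that $X$ commutes with
the whole commutant $\{T\}'$. Bercovici \cite{ber} then established
Martin's statement for every operator of class $C_{0}$. He also
showed that, in finite multiplicity, commutation with $T$ alone forces
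$X=v(T)^{-1}A$ for some $A\in\{T\}'$.

The proofs in \cite{ber} rest on the structure theory of the class
$C_{0}$. They use Jordan models, the symmetry of the quasiaffine
transform relation, three theorems on invariant subspaces, Sarason's
interpolation theorem, and the description of the bounded double
commutant \cite[Theorem IV.1.2]{book}. The general case is reached by
patching together restrictions of finite multiplicity. Huang's
subsequent work on intertwining transformations \cite{huang} relies on
quasisimilarity as well.

We prove both theorems of \cite{ber}, in full generality, with none of
these tools. Our two proofs are independent of each other, and each
imitates an argument from linear algebra. The finite multiplicity
theorem comes from Cramer's rule, applied to determinants which have a
common inner denominator. The double commutant theorem comes from the
reason that central matrices are scalar: they commute with the
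matrices of rank one. The description of the bounded double commutant
is then a special case. The intermediate representation
$X=\overline{AB^{-1}}$ of \cite{ber} is neither used nor reproved here.

Several ingredients have precedents. Commutation with matrix units is
exploited in \cite{jordan} and \cite{martin}, after passing to a Jordan
model; we write down the required operators directly in the shift
model. Greatest common divisors of minors are a standard device in the
study of characteristic functions; see \cite[Chapter VI]{SnF},
\cite{nord} and \cite{BV}. Outer multipliers are used to make vectors
bounded in \cite{sar} and \cite{BDFP}.

\section{Preliminaries}

Hilbert spaces are complex and need not be separable, and subspaces
are closed. We write $\cB(\cH)$ for the bounded operators on $\cH$. A
\emph{quasiaffinity} is an injective operator whose range is dense. A
completely nonunitary contraction $T\in\cB(\cH)$ is of \emph{class}
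$C_{0}$ if its $H^{\infty}$ functional calculus has a nonzero kernel.
This kernel is $mH^{\infty}$ for an inner function $m$, the
\emph{minimal function} of $T$. The \emph{multiplicity} of $T$ is the
least cardinality of a set contained in no proper invariant subspace.

Functions in Hardy spaces are identified with their boundary values.
For a Hilbert space $\cE$, the spaces of $\cE$-valued functions are
denoted $H^{2}(\cE)$, $H^{\infty}(\cE)$ and $L^{\infty}(\cE)$; each
such function takes its values in a separable subspace. A subspace of
$H^{2}(\cE)$ is \emph{invariant} if it is stable under multiplication
by $z$, and it is then stable under multiplication by $H^{\infty}$. A
family of scalar Hardy space functions is \emph{coprime} if no
nonconstant inner function divides all its members. For example, a
single outer function forms a coprime family.

All the background we require is listed in the next statement. Parts
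(1--3) are classical function theory \cite{garnett}. For (4), one knows
that $T^{*j}\to0$ strongly \cite[Proposition III.4.2]{SnF}, so that
$h\mapsto\sum_{j\ge0}z^{j}(I-TT^{*})^{1/2}T^{*j}h$ is an isometry
intertwining $T^{*}$ with a backward shift.

\begin{thm}\label{thm:facts}
The following assertions hold.
\begin{enumerate}
\item The nonzero invariant subspaces of $H^{2}$ and the nonzero
weak*-closed ideals of $H^{\infty}$ are, respectively, the sets
$\theta H^{2}$ and $\theta H^{\infty}$ with $\theta$ inner. Any family
of Hardy space functions, not all zero, has a greatest common inner
divisor; for two functions it is written $f\wedge g$.
\item For $0<p<q\le\infty$, the space $H^{p}$ is closed in $L^{p}$, and
$H^{p}\cap L^{q}=H^{q}$.
\item For each $x\in H^{2}(\cE)$ there is an outer function
$w\in H^{\infty}$ such that $wx$ is bounded.
\item If $T\in\cB(\cH)$ is of class $C_{0}$ then, up to unitary
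equivalence, $\cH=H^{2}(\cE)\ominus\cN$ for an invariant subspace
$\cN$, and
\[
f(T)Px=P(fx),\quad f\in H^{\infty},\ x\in H^{2}(\cE),
\]
where $P$ is the orthogonal projection onto $\cH$.
\end{enumerate}
\end{thm}

The two lemmas below are essentially known; compare
\cite[Proposition III.4.7]{SnF} and \cite[Theorem III.1.14]{book},
respectively. We prove them in the form needed later.

\begin{lem}\label{lem:cancel}
Let $\cM\subset H^{2}(\cE)$ be an invariant subspace, and let
$x\in H^{2}(\cE)$. If $fx\in\cM$ for all $f$ in a coprime subset of
$H^{\infty}$, then $x\in\cM$. Moreover, the bounded elements of $\cM$
are dense in $\cM$.
\end{lem}

\begin{proof}
The ideal $\{f\in H^{\infty}:fx\in\cM\}$ is defined by the conditions
$\langle fx,y\rangle=0$, $y\perp\cM$, so it is weak*-closed. As it
contains a coprime family, it contains $1$. Next, the closure of
$\cM\cap H^{\infty}(\cE)$ is invariant, and for each $x\in\cM$ it
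contains $wx$ for some outer $w$. By the first assertion, it contains $x$.
\end{proof}

\begin{lem}\label{lem:generic}
Let $m$ be inner, and let $L$ be a bounded linear map from a Banach
space $\cZ$ to $H^{\infty}$. If $L\cZ\cup\{m\}$ is coprime, then
$L\xi\wedge m=1$ for some $\xi\in\cZ$.
\end{lem}

\begin{proof}
Set $\theta_{\xi}=L\xi\wedge m$. Fix a point $\alpha$ of the disk where
$m(\alpha)\ne0$, and let $e\in H^{2}$ be the normalized reproducing
kernel at $\alpha$. Computing the distance from $e$ to
$\theta_{\xi}H^{2}$ gives
\[
1-|\theta_{\xi}(\alpha)|^{2}=\inf_{p,q\in H^{2}}\|e-pL\xi-qm\|_{2}^{2}.
\]
Hence $\xi\mapsto|\theta_{\xi}(\alpha)|$ is lower semicontinuous, and by
Baire's theorem it is continuous at some point $\xi$.

Given $\eta\in\cZ$, put $\delta=\theta_{\xi}\wedge L\eta$ and
$\psi_{j}=\theta_{\xi+\eta/j}$ for $j\ge1$. Then
$\psi_{i}\wedge\psi_{j}=\delta$ for $i\ne j$, so the functions
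$\psi_{j}/\delta$ are pairwise coprime divisors of $m$. Their finite
products divide $m$, whence
$\prod_{j}|\psi_{j}(\alpha)/\delta(\alpha)|\ge|m(\alpha)|>0$. Therefore
\[
|\delta(\alpha)|=\lim_{j\to\infty}|\psi_{j}(\alpha)|=|\theta_{\xi}(\alpha)|,
\]
and the inner function $\theta_{\xi}/\delta$ is constant by the maximum
principle. Thus $\theta_{\xi}$ divides $m$ and every $L\eta$, so it is
constant.
\end{proof}

From now on, $T$ is an operator of class $C_{0}$ with minimal function
$m$, represented as in Theorem \ref{thm:facts}(4). In particular,
$mH^{2}(\cE)\subset\cN$. Let $\Lambda$ be the set of those maps
$\lambda:H^{2}(\cE)\to L^{2}$ which satisfy $\lambda(\cN)\subset H^{2}$
and are given by
\[
\lambda(x)(\zeta)=\langle x(\zeta),\kappa(\zeta)\rangle_{\cE},\quad|\zeta|=1,
\]
for some $\kappa\in L^{\infty}(\cE)$. Each $\lambda\in\Lambda$ is
continuous, is linear over $H^{\infty}$, and takes bounded functions to
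bounded functions. Furthermore,
\begin{equation}\label{eq:m}
m\lambda(x)=\lambda(mx)\in H^{2},\quad x\in H^{2}(\cE).
\end{equation}
These maps will serve as coordinate functionals.

\begin{prop}\label{pro:test}
If $x\in H^{2}(\cE)$ and $\lambda(x)\in H^{2}$ for all
$\lambda\in\Lambda$, then $x\in\cN$.
\end{prop}

\begin{proof}
Put $h=Px$, choose an outer $w\in H^{\infty}$ with $wh$ bounded, and
define $\lambda$ using $\kappa=z\overline{w}h$. The Fourier
coefficients of negative index of $\lambda(y)$ are the numbers
$\langle z^{j}wy,h\rangle$, $j\ge0$. They vanish for $y\in\cN$, so
$\lambda\in\Lambda$. The hypothesis now places $wx$ in the invariant
subspace $\{y:\langle z^{j}y,h\rangle=0\text{ for all }j\ge0\}$. By Lemma
\ref{lem:cancel}, $x$ lies there too, and so
$\|h\|^{2}=\langle x,h\rangle=0$.
\end{proof}

\section{Closed Transformations in the Commutant}

Let $X$ be a linear transformation in $\cH$, with domain $\cD(X)$ and
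graph $\cG(X)$. It \emph{commutes} with $B\in\cB(\cH)$ if $B\oplus B$
maps $\cG(X)$ into itself. When $v(T)$ is injective and
$A\in\cB(\cH)$, the symbol $v(T)^{-1}A$ stands for the transformation
whose graph is $\{h\oplus k:Ah=v(T)k\}$.

Suppose that $X$ is closed, densely defined, and commutes with $T$. We
lift its graph to the invariant subspace
\[
\cL=\{x\oplus y\in H^{2}(\cE\oplus\cE):Px\oplus Py\in\cG(X)\},
\]
which contains $\cN\oplus\cN$. Because $\cL$ is stable under
multiplication by $H^{\infty}$, $X$ commutes with $f(T)$ for all
$f\in H^{\infty}$. The first components of elements of $\cL$ make up
$\cD(X)+\cN$, which is dense in $H^{2}(\cE)$. By Lemma
\ref{lem:cancel}, the set
\[
\cD_{0}=\{x\in H^{\infty}(\cE):x\oplus y\in\cL\text{ for some }y\in H^{\infty}(\cE)\}
\]
is dense in $H^{2}(\cE)$ as well. Approximating $f\in H^{2}$ by
polynomials, we see that $f\cdot(x\oplus y)\in\cL$ whenever
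$x\oplus y\in\cL$ is bounded. Thus
\begin{equation}\label{eq:domain}
P(fx)\in\cD(X),\quad f\in H^{2},\ x\in\cD_{0}.
\end{equation}

The next result reduces both theorems to finding a denominator prime
to $m$.

\begin{prop}\label{pro:fraction}
With $X$ as above, suppose that $v\in H^{\infty}$ and $A\in\cB(\cH)$
satisfy $v\wedge m=1$ and $v(T)h\oplus Ah\in\cG(X)$ for all $h\in\cH$.
Then $v(T)$ is a quasiaffinity, $A\in\{T\}'$, and $X=v(T)^{-1}A$.
\end{prop}

\begin{proof}
Lemma \ref{lem:cancel}, applied to the family $\{v,m\}$ and to the
subspaces $\cN$ and $\overline{v(T)\cH}+\cN$, shows that $v(T)$ is
injective and has dense range. The operator $A=Xv(T)$ commutes with $T$
because $X$ does. If $h\oplus k\in\cG(X)$, then $v(T)k=Xv(T)h=Ah$.
Conversely, if $v(T)k=Ah$, then $v\cdot(h\oplus k)\in\cL$. Since also
$m\cdot(h\oplus k)\in\cL$, the same lemma gives $h\oplus k\in\cL$, that
is, $h\oplus k\in\cG(X)$.
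\end{proof}

In finite multiplicity, the denominator is supplied by determinants.

\begin{thm}[Bercovici]\label{thm:finite}
Suppose that $T$ is of class $C_{0}$ and its multiplicity is finite.
Every closed, densely defined linear transformation $X$ which commutes
with $T$ has the form $v(T)^{-1}A$, where $A\in\{T\}'$,
$v\in H^{\infty}$, and $v(T)$ is a quasiaffinity.
\end{thm}

\begin{proof}
By a \emph{minor} of order $r\ge0$ we mean a function
\[
\Delta=\det[\lambda_{j}(x_{i})]_{i,j=1}^{r},\quad
x_{i}\in H^{2}(\cE),\ \lambda_{j}\in\Lambda,
\]
the empty determinant being $1$. For $\varphi\in L^{\infty}$, call
$\varphi\Delta$ \emph{analytic} if it belongs to $H^{2/r}$ (to
$H^{\infty}$ when $r=0$). The minor is multilinear over $H^{\infty}$ in
$x_{1},\dots,x_{r}$, and by H\"older's inequality it depends
continuously on them as an element of $L^{2/r}$. Consequently, to show
that $\varphi\Delta$ is always analytic, it is enough to take the
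$x_{i}$ from a set $\cS$ such that $\bigcup_{j\ge0}z^{j}\cS$ spans a dense
linear manifold in $H^{2}(\cE)$.

One such set is $\cS=\cN\cup\{h_{1},\dots,h_{n}\}$, where
$\{h_{1},\dots,h_{n}\}$ is cyclic for $T$. For $x_{i}$ in this set,
either two rows of the matrix coincide, or all but at most $n$ of the
$x_{i}$ belong to $\cN$. In view of (\ref{eq:m}), it follows that
\begin{equation}\label{eq:minor}
m^{n}\Delta\text{ is analytic for every minor }\Delta\text{, of any order.}
\end{equation}
The greatest common inner divisor $\theta$ of the functions
$m^{n}\Delta$ divides $m^{n}$, because $1$ is a minor. So
$d=m^{n}/\theta$ is inner, and the functions $d\Delta$ are analytic and
form a coprime family. Let $\cF\subset H^{\infty}$ consist of the
functions $d\Delta$ for which all the $x_{i}$ lie in $\cD_{0}$. If an
inner function $\psi$ divides every member of $\cF$, the choice
$\cS=\cD_{0}$, $\varphi=\overline{\psi}d$ shows that it divides every
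$d\Delta$. Hence $\cF$ is coprime.

We claim that $f(T)\cH\subset\cD(X)$ for each $f\in\cF$. Write
$f=d\det[\lambda_{j}(x_{i})]_{i,j=1}^{r}$ with
$x_{1},\dots,x_{r}\in\cD_{0}$, and take any $x_{0}\in\cH$. For
$0\le i\le r$, let $\Delta_{i}$ be the minor formed with
$\lambda_{1},\dots,\lambda_{r}$ and with the list $x_{0},\dots,x_{r}$
from which $x_{i}$ is omitted. Set $f_{i}=(-1)^{i}d\Delta_{i}$. Then
$f_{0}=f$, while $f_{1},\dots,f_{r}\in H^{2}$, since they are analytic
and only the row of $x_{0}$ can be unbounded. Thus
$s=\sum_{i=0}^{r}f_{i}x_{i}$ belongs to $H^{2}(\cE)$. For every
$\lambda_{0}\in\Lambda$, expansion along the first column gives
\[
\lambda_{0}(s)=\sum_{i=0}^{r}f_{i}\lambda_{0}(x_{i})
=d\det[\lambda_{j}(x_{i})]_{i,j=0}^{r}.
\]
The left side is in $L^{2}$ and the right side is analytic, so
$\lambda_{0}(s)\in H^{2}$. Proposition \ref{pro:test} yields $Ps=0$, and
by (\ref{eq:domain}),
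\[
f(T)x_{0}=-\sum_{i=1}^{r}P(f_{i}x_{i})\in\cD(X).
\]
This proves the claim. By the closed graph theorem, $Xf(T)$ is bounded.

The pairs $(f,A)$ such that $f(T)h\oplus Ah\in\cG(X)$ for all $h\in\cH$
form a closed subspace $\cZ$ of the Banach space
$H^{\infty}\times\cB(\cH)$. Their first components include the coprime
family $\cF$. Lemma \ref{lem:generic} provides $(v,A)\in\cZ$ with
$v\wedge m=1$, and Proposition \ref{pro:fraction} applies.
\end{proof}

We turn to the double commutant. The preceding theorem plays no role in
the proof.

\begin{thm}[Bercovici]\label{thm:double}
Suppose that $T$ is of class $C_{0}$. Every closed, densely defined
linear transformation $X$ which commutes with all operators in $\{T\}'$
has the form $v(T)^{-1}u(T)$, where $u,v\in H^{\infty}$ and $v(T)$ is a
quasiaffinity.
\end{thm}

\begin{proof}
For $\lambda\in\Lambda$ and $a\in H^{\infty}(\cE)$, consider the rank
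one multiplier
\begin{equation}\label{eq:R}
Rx=m\lambda(x)a,\quad x\in H^{2}(\cE).
\end{equation}
By (\ref{eq:m}), this is a bounded operator on $H^{2}(\cE)$. It commutes
with multiplication by $z$, and $R\cN\subset mH^{2}(\cE)\subset\cN$.
Hence $B=PR|\cH$ satisfies $BP=PR$ and belongs to $\{T\}'$. Since $X$
commutes with $B$, the space $\cL$ is invariant for $R\oplus R$.

Apply this to a bounded element $x\oplus y$ of $\cL$. The functions
$f=m\lambda(x)$ and $g=m\lambda(y)$ are in $H^{\infty}$, and
$fa\oplus ga\in\cL$ for every $a\in H^{\infty}(\cE)$. The vectors $Pa$
are dense in $\cH$, so
\begin{equation}\label{eq:pair}
f(T)h\oplus g(T)h\in\cG(X),\quad h\in\cH.
\end{equation}

Let $\cZ$ be the closed subspace of $H^{\infty}\times H^{\infty}$
consisting of all pairs $(f,g)$ that satisfy (\ref{eq:pair}). Suppose
that an inner function $\theta$ divides $m$ and the first component of
every pair in $\cZ$. Then
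\[
\lambda((m/\theta)x)=m\lambda(x)/\theta\in H^{2},\quad
\lambda\in\Lambda,\ x\in\cD_{0},
\]
so $(m/\theta)\cD_{0}\subset\cN$ by Proposition \ref{pro:test}. The
density of $\cD_{0}$ gives $(m/\theta)(T)=0$, and the minimality of $m$
forces $\theta$ to be constant. Lemma \ref{lem:generic} therefore
provides $(v,u)\in\cZ$ with $v\wedge m=1$, and Proposition
\ref{pro:fraction} gives $X=v(T)^{-1}u(T)$.
\end{proof}

The extension of Sarason's theorem given in \cite{ber} also follows,
and it requires no prior knowledge of $\{T\}'$.

\begin{cor}
If $T$ is of class $C_{0}$ and has a cyclic vector, the conclusion of
Theorem \ref{thm:double} holds for every closed, densely defined $X$
which commutes with $T$.
\end{cor}

\begin{proof}
Besides commutation with $T$, the last proof used only commutation with
the operators $B=PR|\cH$, where $R$ is given by (\ref{eq:R}). Put
$\varphi=m\lambda(a)\in H^{\infty}$. For $x\in H^{2}(\cE)$ and
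$\mu\in\Lambda$, the function
\[
\mu(Rx-\varphi x)=m\bigl(\lambda(x)\mu(a)-\lambda(a)\mu(x)\bigr)
\]
belongs to $H^{2}$, by (\ref{eq:minor}) with $n=1$. Proposition
\ref{pro:test} shows that $B=\varphi(T)$, and $X$ commutes with this
operator.
\end{proof}

In the proof of Theorem \ref{thm:finite}, the multiplicity serves only
to produce the common denominator in (\ref{eq:minor}). Some such
hypothesis is necessary. If $T=0$ on an infinite dimensional space,
then every closed, densely defined linear transformation commutes with
$T$, whereas all the fractions $v(T)^{-1}A$ are bounded.

\end{document}
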